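\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\newtheorem{coralpha}[teoalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[teo]{Example}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\git}{/\!\!/}
\newcommand{\ee}{\mathbf e}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}

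\begin{document}

\title{The minimal log discrepancies of reductive quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Shokurov's ACC conjecture for minimal log discrepancies, and his index conjecture, for two classes of quotients by reductive groups acting freely and with closed orbits in codimension one. The first consists of the quotients of smooth varieties, in any fixed dimension, by groups of bounded semisimple rank. The second consists of the quotients of an arbitrary fixed singularity by the subgroups of a fixed reductive group. We also extend the Reid--Tai criterion, as a necessary and sufficient condition, from finite groups to reductive groups. This extends work of Borisov, Ambro and Nakamura--Shibata, as well as that of Casalaina-Martin--Kass--Viviani.
\end{abstract}

\maketitle

\section*{Introduction}

A moduli space is typically, near each of its points, the quotient of a deformation space by a reductive automorphism group. When the deformation space is smooth and the group is finite, the discrepancies are governed by the Reid--Tai criterion \cite{Reid,Tai}. At a strictly semistable point the group has positive dimension, and that criterion no longer applies. Casalaina-Martin, Kass and Viviani \cite{CMKV} met this difficulty for the universal compactified Jacobian, where the groups are finite extensions of tori. To treat it they gave a criterion for cyclic quotients of toric varieties \cite[Appendix~A]{CMKV}. Quotients of smooth varieties by general reductive groups are known to be of klt type \cite{BGLM}, but this does not say which discrepancies occur.

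In this paper we compute these discrepancies, and use the answer to prove new cases of two conjectures of Shokurov. For a closed point $x$ of a normal $\bbQ$-Gorenstein variety $X$, the \emph{minimal log discrepancy} $\mld_xX$ is the infimum of the log discrepancies of the divisors over $X$ with center $x$. The \emph{ACC conjecture} asserts that in each dimension these numbers contain no infinite strictly increasing sequence. Its version for pairs, together with lower semicontinuity, implies the termination of flips \cite{Sho}. The \emph{index conjecture} asserts that at a log canonical point the Cartier index of $K_X$ is bounded in terms of $\dim X$ and the value of $\mld_xX$.

We work over $\bbC$, and reductive groups need not be connected. We call an action of a reductive group $G$ on a normal affine variety $Z$ \emph{small} if, outside a closed subset of codimension at least two, every point has trivial stabilizer and closed orbit.

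\begin{teoalpha}\label{teoA}
Fix $n\ge1$ and $s\ge0$. Consider all $\bbQ$-Gorenstein points $x\in X=Z\git G$, where $Z$ is a smooth affine variety with a small action of a reductive group $G$, and where $\dim X=n$ and $\dim[G^\circ,G^\circ]\le s$.
\begin{enumerate}[(i)]
\item The numbers $\mld_xX$ satisfy the ascending chain condition.
\item The index of $K_X$ at $x$ is bounded in terms of $n$, $s$ and the value of $\mld_xX$.
\end{enumerate}
\end{teoalpha}

No bound is imposed on $\dim Z$, on the rank of $G$, or on the number of its components. Every toric singularity is a small quotient by a diagonalizable group, by Cox's construction. Every finite quotient singularity is a small quotient by a finite group. For these two classes, (i) is due to Borisov \cite{Bor} (see also \cite{Amb06}), while (ii) is due to Ambro \cite{Amb09} and to Nakamura--Shibata \cite{NS}, respectively. Both classes lie in the case $s=0$. So do the quotients of toric singularities by finite groups that normalize the torus and act freely in codimension one.

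Theorem \ref{teoA} is deduced from a statement in which the deformation space may have arbitrary normal singularities.

\begin{teoalpha}\label{teoB}
Let a reductive group $\wh G$ act on a normal affine variety $Z$, fixing a point $o$. Consider all reductive subgroups $G\subseteq\wh G$ whose action is small, and for which $X=Z\git G$ is $\bbQ$-Gorenstein and log canonical at the image $x$ of $o$. Then the numbers $\mld_xX$ satisfy the ascending chain condition. Moreover, the index of $K_X$ at $x$ is bounded in terms of $(Z,o,\wh G)$ and the value of $\mld_xX$.
\end{teoalpha}

The idea behind both theorems is that discrepancies are detected by single elements of finite order, even when the group is infinite. For a representation this takes an explicit form. Let $G\subseteq\GL(V)$ with $\dim V=N$, and let $\xi_1,\dots,\xi_k$ be a basis of $\g=\Lie G$, viewed as vector fields on $V$. Set
\begin{equation}\label{E:theta}
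\theta=\iota_{\xi_1}\cdots\iota_{\xi_k}(dx_1\wedge\dots\wedge dx_N).
\end{equation}
Write $\ee(a)=e^{2\pi ia}$. Given $\sigma\in G$ of finite order, choose linear coordinates with $x_i\circ\sigma=\ee(a_i)x_i$, and give both $x_i$ and $dx_i$ the weight $a_i$. We define $\age_G(\sigma)$ to be the least weight of a monomial of $\theta$ when the $a_i$ are taken in $[0,1)$. We define $\age^+_G(\sigma)$ in the same way, with the $a_i$ taken in $(0,1]$. If $G$ is finite, then $\age_G(\sigma)=\sum a_i$ is the usual age.

\begin{teoalpha}\label{teoC}
Let $G\subseteq\GL(V)$ be a reductive group whose action is small. Then $X=V\git G$ is $\bbQ$-Gorenstein if and only if $\det(G)$ is finite. In that case:
\begin{enumerate}[(i)]
\item $X$ is canonical (resp.~terminal) if and only if $\age_G(\sigma)\ge1$ (resp.~$>1$) for every $\sigma\neq1$ of finite order in $G$;
\item $\mld_0X$ is the minimum of $\age_G^+(\sigma)$ over all $\sigma$ of finite order in $G$.
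\end{enumerate}
\end{teoalpha}

The usual age gives the wrong answer already for $G=\mathrm O(2)$; see Example \ref{E:O2}. As an illustration, we return to the universal compactified Jacobian $\bar J_{d,g}$. For a point $(C,I)$, with $I$ polystable, let $\Gamma$ be the graph obtained from the dual graph of $C$ by contracting the edges at which $I$ is locally free.

\begin{coralpha}\label{corD}
Suppose that no nontrivial automorphism of $C$ preserves $I$. If $\Gamma$ has $m$ loops, then
$$\mld_{(C,I)}\bar J_{d,g}=4g-3-b_1(\Gamma)+m.$$
\end{coralpha}

We do not prove Shokurov's conjectures for all reductive quotients. In particular, we do not know how to remove the bound $s$ from Theorem \ref{teoA}, and we treat neither actions that are not small nor pairs with a boundary.

Several of our tools come from earlier work. Equivariant arcs were used for finite groups by Denef--Loeser \cite{DL} and Yasuda \cite{Yas}. Satriano--Usatine \cite{SU} studied arcs on Artin stacks, and the lifting statement that we need is a form of the valuative criterion of Bejleri--Inchiostro--Satriano \cite{BIS}. Passing to limits of finite subgroups of a torus is the method of Lawrence \cite{Law} and Borisov \cite{Bor}. The convexity argument in Section \ref{S:smooth} is modeled on the toric case \cite{Bor,Amb06}, and Jordan's theorem was applied to the index conjecture in \cite{NS}.

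Section \ref{S:prelim} fixes notation for valuations and describes the canonical sheaf of a small quotient. In Section \ref{S:arcs} we lift divisors to equivariant arcs. Theorems \ref{teoC}, \ref{teoB} and \ref{teoA} are proved in Sections \ref{S:RT}, \ref{S:fixed} and \ref{S:smooth}, respectively, and Corollary \ref{corD} in Section \ref{S:jac}. An appendix contains two lemmas on finite subgroups.

\section{Preliminaries on valuations and small actions}\label{S:prelim}

All quotients are assumed to have positive dimension.

\subsection{The logarithmic order of a form}

Let $K$ be a function field of transcendence degree $n$. By a \emph{divisorial valuation} we mean $v=c\ord_E$, with $E$ a prime divisor on a normal model of $K$ and $c\in\bbQ_{>0}$. Choose a uniformizer $t$, and units $u_2,\dots,u_n$ whose residues form a transcendence basis of $\bbC(E)$. The forms $dt/t,du_2,\dots,du_n$ are a basis of the module of logarithmic differentials along $E$. For $\beta\in(\Omega_K^p)^{\otimes\ell}$, let $v^{\log}(\beta)$ be the least value of $v$ on the coefficients of $\beta$ in the induced basis.

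If $\eta$ generates $\OO_X(\ell K_X)$ at the center of $E$ on a normal model $X$, then the log discrepancy of $E$ is
\begin{equation}\label{E:disc}
A_X(E)=\tfrac1\ell\ord_E^{\log}(\eta).
\end{equation}

\begin{lem}\label{L:restrict}
Let $K\subseteq L$ be function fields, and let $v$ be a divisorial valuation of $L$ whose restriction $w$ to $K$ is nontrivial. Then $w$ is divisorial, and $v^{\log}(\beta)=w^{\log}(\beta)$ for all $\beta\in(\Omega^p_K)^{\otimes\ell}$.
\end{lem}

\begin{proof}
The extension of residue fields has transcendence degree at most that of $L/K$. So the residue field of $w$ has transcendence degree $n-1$, and $w$ is divisorial by Zariski's theorem \cite[Lem.~2.45]{KM}. Write $t=ut'^e$, with $t'$ a uniformizer and $u$ a unit for $v$. Then $dt/t=e\,dt'/t'+du/u$, and the residues of $u_2,\dots,u_n$ remain algebraically independent. Hence a logarithmic basis for $w$ is part of a logarithmic basis for $v$.
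\end{proof}

Let $y_1,\dots,y_N$ be regular parameters at a smooth closed point, and let $0\ne a\in\bbQ_{\ge0}^N$. The \emph{monomial valuation} $v_a$ assigns to a regular function the least $\langle\alpha,a\rangle$ such that $y^\alpha$ occurs in its Taylor series. It is the pull-back of a toric valuation under the \'etale map $(y_1,\dots,y_N)$. Thus it is divisorial, and the forms $dy_i/y_i$ are a logarithmic basis. Writing $e_J$ for the indicator vector of $J\subseteq\{1,\dots,N\}$, we get
\begin{equation}\label{E:monomial}
v_a^{\log}\Big(\sum c_{\alpha,J}\,y^\alpha dy_J\Big)=\min\{\langle\alpha+e_J,a\rangle : c_{\alpha,J}\ne0\}.
\end{equation}
We call the vectors $\alpha+e_J$ appearing here the \emph{exponents} of the form. By Dickson's lemma, finitely many of them are minimal for the componentwise order.

\begin{lem}\label{L:Newton}
As a form varies in a finite-dimensional vector space $W$ of germs of regular forms, its set of minimal exponents takes finitely many values.
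\end{lem}

\begin{proof}
Let $\Sigma$ be the finite set of vectors that are minimal among the exponents of all members of $W$. For each $m\in\Sigma$, the members that do not have $m$ as an exponent form a proper subspace. Outside these subspaces the set of minimal exponents is $\Sigma$. Conclude by induction on $\dim W$.
\end{proof}

\subsection{The canonical sheaf of a small quotient}

Consider a small action of $G$ on $Z$, with quotient $q\colon Z\to X$. The points with trivial stabilizer and closed orbit form an open set $Z^\circ=q^{-1}(X^\circ)$, and $Z^\circ\to X^\circ$ is a $G$-torsor \cite{Luna73}. Every prime divisor of $X$ is dominated by a divisor of $Z$, so $X\setminus X^\circ$ has codimension at least two.

Let $\xi$ be a generator of $\det\g$. Contraction with $\xi$ identifies the canonical sheaf of the smooth locus of $Z^\circ$ with the pull-back of the canonical sheaf of $X$. By normality we obtain
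\begin{equation}\label{E:descent}
H^0(X,\ell K_X)=\big(H^0(Z,\ell K_Z)\otimes(\det\g)^{\otimes\ell}\big)^G.
\end{equation}
Here $\eta$ corresponds to $\omega\otimes\xi^{\otimes\ell}$ when $q^*\eta=\iota_\xi^{\otimes\ell}\omega$.

Now suppose that $G$ fixes $o\in Z$, and put $x=q(o)$. If $K_Z$ has finite index $r$ at $o$, choose a local generator $\omega_0$ of $rK_Z$. Define a character of $G$ by
\begin{equation}\label{E:chi}
\chi(\rho)=(\rho^*\omega_0/\omega_0)(o)\cdot\det\Ad(\rho)^{r}.
\end{equation}
Note that $\det\Ad(\rho)=\pm1$, since the adjoint representation is self-dual.

\begin{lem}\label{L:index}
The divisor $\ell K_X$ is Cartier at $x$ if and only if $K_Z$ has finite index $r$ at $o$, with $r\mid\ell$ and $\chi^{\ell/r}=1$. In that case a local generator $\eta$ satisfies $q^*\eta=u\cdot\iota_\xi^{\otimes\ell}\omega_0^{\ell/r}$, where $u$ is a unit at $o$.
\end{lem}

\begin{proof}
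A generator on a neighborhood $U$ of $x$ corresponds to an invariant section without zeros in codimension one on $q^{-1}(U)$. That section generates at $o$. This gives the necessity and the last assertion. Conversely, if the conditions hold, reductivity provides an invariant section that generates at $o$. The locus where it fails to generate is closed, $G$-stable and disjoint from $o$. So the image of this locus is closed and misses $x$.
\end{proof}

\section{Equivariant arcs}\label{S:arcs}

We keep the notation above. Let $E$ be a divisor over $X$. Identify its completed local ring with $\bbC(E)[[t]]$, using the coefficient field that contains $\bbC(u_2,\dots,u_n)$. For $\sigma\in G$ of finite order, a \emph{$\sigma$-arc over $E$} is a morphism
$$\gamma\colon\Spec F[[s]]\to Z,$$
where $F/\bbC(E)$ is a finite extension and $s^e=t$. We require that $q\circ\gamma$ be the natural map to $X$, and that $\gamma(\ee(1/e)s)=\sigma\gamma(s)$.

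\begin{pro}\label{P:arc}
Every divisor $E$ over $X$ admits a $\sigma$-arc for some $\sigma\in G$ of finite order. If $G$ fixes $o$ and the center of $E$ is $q(o)$, then $\sigma$ and $\gamma$ can be chosen with $\gamma(0)=o$.
\end{pro}

\begin{proof}
We use Kirwan's reduction of stabilizers, in the form proved for singular stacks by Edidin--Rydh \cite{ER}. It gives a morphism $\mathcal X'\to[Z/G]$ that is an isomorphism over $X^\circ$, where $\mathcal X'$ is a Deligne--Mumford stack proper over $X$. Proper morphisms of tame stacks satisfy the valuative criterion after passing to a root stack \cite{BV}. So for some $e$ there is a morphism
$$[\Spec\bbC(E)[[s]]/\mu_e]\to[Z/G]$$
over $X$. Equivalently, there is a $\mu_e$-equivariant $G$-torsor on $\Spec\bbC(E)[[s]]$ with a map to $Z$. After a finite extension $F$ the torsor is trivial, and the action of $\mu_e$ is given by a class in $H^1(\mu_e,G(F[[s]]))$. The kernel of $G(F[[s]])\to G(F)$ is pro-unipotent, so this class is represented by a homomorphism $\mu_e\to G(F)$. After enlarging $F$, that homomorphism is conjugate to one defined over $\bbC$. This proves the first assertion.

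For the second, embed $Z$ equivariantly in a representation $V$, with $o=0$. Let $C$ be the identity component of the centralizer of $\sigma$ in $G$. The point $\gamma(0)$ lies in $V^\sigma$ and in the null cone of $G$. The morphism $V^\sigma\git C\to V\git G$ is finite by \cite{Luna75}, so $\gamma(0)$ also lies in the null cone of $C$. Enlarge $F$ once more. The Hilbert--Mumford criterion gives $c\in C(F)$ and a one-parameter subgroup $\lambda$ of $C$, defined over $\bbC$, such that $\lim_{s\to0}\lambda(s)c\gamma(0)=0$. For $M\gg0$,
$$\gamma'(s)=\lambda(s)\,c\,\gamma(s^M)$$
is a power series without constant term. It is a $\sigma'$-arc over $E$, with $e'=eM$ and $\sigma'=\lambda(\ee(1/e'))\sigma$.
\end{proof}

Write $v_\gamma(f)=\frac1e\ord_s\gamma^*f$. Define $v_\gamma^{\log}$ on forms by pulling back and using the basis $ds/s,du_2,\dots,du_n$. Let $\eta$ be as in \eqref{E:disc}. Directly from the definitions,
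\begin{equation}\label{E:arc}
v_\gamma^{\log}(q^*\eta)=\ell A_X(E),\qquad v_\gamma^{\log}(df)\ge v_\gamma(f),
\end{equation}
and
\begin{equation}\label{E:eigen}
f\circ\sigma=\ee(a)f\quad\Longrightarrow\quad v_\gamma(f)\in(a+\bbZ)\cup\{\infty\}.
\end{equation}

\section{The Reid--Tai criterion for reductive groups}\label{S:RT}

\begin{proof}[Proof of Theorem \ref{teoC}]
The first assertion follows from Lemma \ref{L:index}, because $X$ is a cone. When $\det(G)$ is finite, \eqref{E:descent} gives a global generator $\eta$ of some $\ell K_X$ with $q^*\eta=\theta^{\otimes\ell}$.

Let $\sigma\in G$ have finite order, and let $0\neq a\in\bbQ^N_{\geq0}$ satisfy $x_i\circ\sigma=\ee(a_i)x_i$. Every monomial of an invariant polynomial is fixed by $\sigma$, so $v_a$ takes integer values on $\bbC(X)$. If its restriction is nontrivial, then Lemma \ref{L:restrict} gives a divisor $E$ over $X$ and an integer $c\ge1$ with
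\begin{equation}\label{E:upper}
v_a|_{\bbC(X)}=c\ord_E,\qquad v_a^{\log}(\theta)=c\,A_X(E).
\end{equation}
In the other direction, let $\gamma$ be a $\sigma$-arc over any divisor $E$. By \eqref{E:eigen} we have $v_\gamma(x_i)\ge a_i$ when the $a_i$ are taken in $[0,1)$. If $\gamma(0)=0$, the same holds with the $a_i$ in $(0,1]$. So \eqref{E:arc} yields
\begin{equation}\label{E:lower}
A_X(E)\ge\age_G(\sigma),\qquad\text{and}\qquad A_X(E)\ge\age^+_G(\sigma)\ \text{ if }\gamma(0)=0.
\end{equation}

If all $a_i$ are positive, the divisor in \eqref{E:upper} has center $0$. Part (ii) now follows from \eqref{E:upper}, \eqref{E:lower} and Proposition \ref{P:arc}.

For (i), let $\sigma\ne1$ and take the $a_i$ in $[0,1)$. The center of $v_a$ on $X$ is the closure of $q(V^\sigma)$, which lies in $X\setminus X^\circ$. So the divisor in \eqref{E:upper} is exceptional, and the conditions in (i) are necessary.

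In view of \eqref{E:lower}, sufficiency follows once we show that $A_X(E)\ge2$ for every exceptional $E$ admitting a $\sigma$-arc with $\sigma=1$. Such an arc is a power series in $t$. Hence $\gamma^*\theta=f\,dt\wedge du_2\wedge\dots\wedge du_n$ with $f\in F[[t]]$, and $A_X(E)=1+\ord_tf$. Suppose that $f(0)\ne0$. Then the $N-1$ vectors $\xi_i\cdot\gamma(0)$ and $\partial\gamma(0)/\partial u_j$ are linearly independent. So the $G$-translates of the closure of $\gamma(0)$ sweep out a set of dimension at least $N-1$. By smallness this set meets $V^\circ$, and its image in $X$ has dimension at least $n-1$. Thus $E$ is not exceptional.
\end{proof}

\begin{exa}\label{E:O2}
Let $G=\mathrm O(2)$ act on triples of vectors $(u_i,w_i)\in\bbC^2$. The action is small, and $X$ is the variety of singular symmetric $3\times3$ matrices. Every nontrivial element of finite order has usual age at least $3/2$. However, $\g$ is spanned by $\sum(w_i\partial_{u_i}-u_i\partial_{w_i})$, so $\theta$ contains the monomial $u_1\,du_1du_2du_3dw_2dw_3$. The reflection $(u_i,w_i)\mapsto(u_i,-w_i)$ therefore has $\age_G=1$. Accordingly $X$ is canonical but not terminal. Indeed, it has transversal $A_1$ singularities along the matrices of rank one.
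\end{exa}

\section{Quotients of a fixed singularity}\label{S:fixed}

In this section $Z$, $o$ and $\wh G$ are as in Theorem \ref{teoB}, and $N=\dim Z$. We call the subgroups considered in that theorem \emph{admissible}. By Lemma \ref{L:index}, we may assume that $K_Z$ has finite index $r$ at $o$.

Fix a projective $\wh G$-equivariant resolution $\pi\colon\wt Z\to Z$ such that $\pi^{-1}(o)$ is a divisor and $\Delta=\operatorname{Exc}(\pi)\cup\pi^{-1}(o)$ is a divisor with simple normal crossings. After blowing up the strata of $\Delta$, we may assume that no element of $\wh G$ carries a component of $\Delta$ to a different component meeting it.

\subsection{Charts}

Let $\mathsf S\subset\wh G$ be a compact abelian subgroup, possibly finite. An \emph{$\mathsf S$-chart} consists of:
\begin{itemize}
\item a component $D$ of $\pi^{-1}(o)$, and a point $p\in D$ fixed by $\mathsf S$;
\item regular parameters $y_1,\dots,y_N$ at $p$ that are eigenfunctions of $\mathsf S$, such that $y_1$ defines $D$ and each component of $\Delta$ through $p$ is defined by some $y_i$.
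\end{itemize}
Such parameters exist for every $D$ and $p$. Indeed, $p$ has an $\mathsf S$-stable affine neighborhood by Sumihiro's theorem, and $\mathsf S$ preserves each component of $\Delta$ through $p$. In a chart we have
$$\pi^*\omega_0=(\text{unit})\cdot y^{rb}(dy_1\wedge\dots\wedge dy_N)^{\otimes r},$$
where $b\in\frac1r\bbZ^N$, and $b_i=0$ unless $y_i$ defines a component of $\Delta$.

Let $G$ be admissible, and let $\eta$ generate $\ell K_X$ at $x$. The vector fields in $\g$ lift to $\wt Z$, so Lemma \ref{L:index} gives
\begin{equation}\label{E:local}
\pi^*q^*\eta=(\text{unit})\cdot y^{\ell b}\,\vartheta^{\otimes\ell},\qquad\vartheta=\iota_\xi(dy_1\wedge\dots\wedge dy_N).
\end{equation}
Let $\Sigma(G)$ be the translate by $b$ of the set of minimal exponents of $\vartheta$. By \eqref{E:monomial},
\begin{equation}\label{E:phi}
\varphi_G(c):=\tfrac1\ell v_c^{\log}(q^*\eta)=\min_{m\in\Sigma(G)}\langle m,c\rangle\qquad(0\ne c\in\bbQ^N_{\ge0}).
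\end{equation}
Both $\Sigma(G)$ and $\varphi_G$ depend on the chart.

\begin{lem}\label{L:chart}
Fix an $\mathsf S$-chart.
\begin{enumerate}[(i)]
\item As $G$ ranges over the admissible groups, $\Sigma(G)$ takes finitely many values.
\item Every $m\in\Sigma(G)$ has nonnegative entries.
\item For every $m\in\Sigma(G)$, the character of $\mathsf S$ on $y^{rm}$ agrees on $G\cap\mathsf S$ with the character $\chi$ of \eqref{E:chi}.
\item Let $\rho\in G\cap\mathsf S$ and $c\in\bbQ_{\ge0}^N$ satisfy $c_1>0$ and $y_i\circ\rho=\ee(c_i)y_i$ for all $i$. Then $\varphi_G(c)\ge\mld_xX$.
\end{enumerate}
\end{lem}

\begin{proof}
The form $\vartheta$ depends linearly on $\xi\in\bigwedge^\bullet\Lie\wh G$, so (i) follows from Lemma \ref{L:Newton}.

If $c_1>0$, then the center of $v_c$ on $X$ is $x$. By Lemma \ref{L:restrict}, $v_c$ restricts to $c'\ord_E$ for some divisor $E$ with center $x$, and $\varphi_G(c)=c'A_X(E)$. This is nonnegative because $X$ is log canonical, which proves (ii). In the situation of (iv), the Taylor series of a $G$-invariant function contains only monomials fixed by $\rho$. So $c'$ is a positive integer, which proves (iv).

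Finally, let $\rho\in G\cap\mathsf S$. Then $(\rho^*\omega_0/\omega_0)(o)$ is the eigenvalue of $\rho$ on $y^{rb}(y_1\cdots y_N)^r$. Also $\vartheta$ is an eigenform of $\rho$, whose eigenvalue is $\det\Ad(\rho)$ times the eigenvalue on $y_1\cdots y_N$. Every monomial of $\vartheta$ has this same eigenvalue, and (iii) follows.
\end{proof}

\subsection{A formula for the minimal log discrepancy}

Let $\sigma\in\wh G$ have finite order, and let $D$ be a component of $\pi^{-1}(o)$. Let $Y$ be a connected component of $D\cap\wt Z^\sigma$; it is smooth and projective. Given a $\langle\sigma\rangle$-chart with divisor $D$ and with $p\in Y$, define $a=a(\sigma)$ by
$$y_i\circ\sigma=\ee(a_i)y_i,\qquad a_1\in(0,1],\qquad a_2,\dots,a_N\in[0,1).$$
Near $p$, the variety $Y$ is cut out by the $y_i$ with $a_i>0$.

\begin{lem}\label{L:indep}
The valuation $v_{a(\sigma)}$ depends only on $(\sigma,D,Y)$, and not on the point $p\in Y$ or on the parameters.
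\end{lem}

\begin{proof}
Let $v$ and $v'$ come from two choices $y$ and $y'$. Both valuations have center $Y$. We have $v'(y_i)\in a_i+\bbZ$, since $y_i$ is a quotient of eigenfunctions that are regular at $p'$. Moreover $v'(y_i)\ge0$ and $v'(y_1)>0$. Hence $v'(y_i)\ge a_i$ for all $i$. The valuation ideals of $v$ in $\OO_{\wt Z,Y}$ are generated by monomials in the $y_i$, so $v'\ge v$ on this ring. By symmetry, $v=v'$.
\end{proof}

\begin{pro}\label{P:formula}
For every admissible $G$ there is a triple $(\sigma,D,Y)$ as above, with $\sigma\in G$, such that
$$\mld_xX=\varphi_G(a(\sigma))$$
in every $\langle\sigma\rangle$-chart with divisor $D$ and with $p\in Y$.
\end{pro}

\begin{proof}
Let $E$ compute $\mld_xX$. Choose a $\sigma$-arc $\gamma$ over $E$ with $\gamma(0)=o$, by Proposition \ref{P:arc}. The generic fiber of $q$ is a torsor, so it misses the proper $G$-stable closed set $\pi(\Delta)$. Hence $\gamma$ lifts uniquely to an equivariant arc in $\wt Z$, which is not contained in $\Delta$. The closed point of the lift lies in $\pi^{-1}(o)\cap\wt Z^\sigma$, and thus in some $Y\subseteq D$. Choose a chart at a closed point $p$ in its closure.

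By \eqref{E:eigen} we have $v_\gamma(y_i)\ge a_i$ for all $i$. Each coefficient of $\vartheta$ lies in the ideal of $\OO_{\wt Z,p}$ generated by the monomials of its Taylor series. Therefore \eqref{E:arc}, \eqref{E:local} and Lemma \ref{L:chart}(ii) give
$$A_X(E)\ \ge\ \min_{m\in\Sigma(G)}\ \sum_{m_i\neq0}m_i\,v_\gamma(y_i)\ \ge\ \varphi_G(a(\sigma)).$$
Lemma \ref{L:chart}(iv) shows that equality holds. By Lemma \ref{L:indep}, it then holds in every chart at a point of $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{teoB}}

Let $G_1,G_2,\dots$ be admissible groups whose minimal log discrepancies satisfy $\mu_1\le\mu_2\le\cdots$. Let $\chi_j$ be the character \eqref{E:chi} of $G_j$. By Lemma \ref{L:index}, the index of the $j$-th quotient is $r$ times the order of $\chi_j$. We will find a subsequence along which $\mu_j$ is constant and the order of $\chi_j$ is bounded. This proves both assertions of the theorem.

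\subsubsection*{Step 1: passing to a subsequence}
Choose $(\sigma_j,D_j,Y_j)$ by Proposition \ref{P:formula}, and then $\tau_j\in G_j$ by Lemma \ref{L:Cartan}. After conjugating the $G_j$ in $\wh G$ and passing to a subsequence, there is a single compact abelian group $\mathsf S\subset\wh G$ with
$$\sigma_j,\tau_j\in\mathsf S,\qquad\mathsf S=\langle\sigma_j\rangle\mathsf S^\circ\qquad\text{for all }j.$$
By the same lemma, it is enough to bound the order of $\chi_j(\tau_j)$.

For each component $D$ of $\pi^{-1}(o)$ and each connected component of $D\cap\wt Z^{\mathsf S}$, fix one $\mathsf S$-chart with divisor $D$ at a point of that connected component. This gives finitely many charts. By Lemma \ref{L:chart}(i), we may assume that in each of them $\Sigma=\Sigma(G_j)$ and $\varphi=\varphi_{G_j}$ are independent of $j$.

Put $A_j=\langle\sigma_j,\tau_j\rangle\subseteq G_j\cap\mathsf S$. By Lemma \ref{L:limit}, we may assume that all $A_j$ lie in a closed subgroup $\mathsf H\subseteq\mathsf S$, and that every element of $\mathsf H$ is the limit of a sequence $\rho_j\in A_j$. We renumber the resulting subsequence starting from $1$.

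Consider the characters of $\mathsf S$ on the monomials $y^{rm}$, for all our charts and all $m\in\Sigma$. By Lemma \ref{L:chart}(iii), they all agree with $\chi_j$ on $A_j$. Hence they all restrict to the same character $\psi$ of $\mathsf H$. For $\nu\in\Lie\mathsf H$, define the real numbers $\lambda(\nu)$ and $w_i(\nu)$, linear in $\nu$, by
$$\psi(\exp\nu)=\ee(r\lambda(\nu)),\qquad y_i\circ\exp\nu=\ee(w_i(\nu))\,y_i.$$
Then in every chart
\begin{equation}\label{E:linear}
\langle m,w(\nu)\rangle=\lambda(\nu)\qquad\text{for all }m\in\Sigma.
\end{equation}

\subsubsection*{Step 2: perturbing $\sigma_1$}
Let $\nu\in\Lie\mathsf H$ be small. Choose $\rho_j\in A_j$ converging to $\sigma_1\exp\nu$. For large $j$ we can write $\rho_j=\sigma_1\exp\nu_j$, with $\nu_j\to\nu$ in $\Lie\mathsf H$.

The torus $\mathsf S^\circ$ acts on the smooth projective variety $Y_1$, and its fixed points there are fixed by $\mathsf S$. Along some component of this fixed locus, all the weights of $\nu_j$ on the tangent space of $Y_1$ are nonnegative. To see this, take the appropriate extremum of the $\nu_j$-component of a moment map. Work in the chart that we chose on this component, with divisor $D_1$, and set
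$$c=a(\sigma_1)+w(\nu_j).$$
If $a_i(\sigma_1)=0$, then $y_i$ is a coordinate along $Y_1$, so $c_i\ge0$ by the choice of chart. If $a_i(\sigma_1)>0$, then $c_i>0$, because $\nu_j$ is small and there are finitely many charts. In particular $c_1>0$. Also $y_i\circ\rho_j=\ee(c_i)y_i$, and $c$ is rational because $\rho_j$ has finite order.

Now apply Lemma \ref{L:chart}(iv) to $G_j$, then \eqref{E:linear}, and then Proposition \ref{P:formula} to $G_1$. We obtain
$$\mu_j\le\varphi(c)=\varphi(a(\sigma_1))+\lambda(\nu_j)=\mu_1+\lambda(\nu_j).$$

\subsubsection*{Step 3: conclusion}
Letting $j\to\infty$, we find that
$$\mu_1\le\lim_j\mu_j\le\mu_1+\lambda(\nu)$$
for all small $\nu$. Taking $\nu=0$ shows that $\mu_j$ is constant. Taking $\pm\nu$ shows that $\lambda=0$. Thus $\psi$ has finite order, and the order of $\chi_j(\tau_j)=\psi(\tau_j)$ is bounded. \qed

\section{Quotients of smooth varieties}\label{S:smooth}

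Applied to $Z=\bbC^N$ and $\wh G=\GL_N$, Theorem \ref{teoB} handles representations of bounded dimension. We now reduce Theorem \ref{teoA} to that case.

\begin{pro}\label{P:reduce}
There is a constant $N(n,s)$ with the following property. Let $X=V\git G$ be the quotient of a small representation. Suppose that $X$ is $\bbQ$-Gorenstein, that $\dim X=n$, and that $\dim[G^\circ,G^\circ]\le s$. Then there is a small representation $V'$ of a reductive group $G'$, with $\dim V'\le N(n,s)$, such that $X$ and $V'\git G'$ have the same index and the same minimal log discrepancy at the origin.
\end{pro}

\begin{proof}
Let $T$ be the connected center of $G^\circ$, and let $V=\bigoplus_{\mu\in P}V_\mu$ be the decomposition into weight spaces of $T$. The cocharacter lattice $X_*(T)$ is a saturated sublattice of $\bbZ^P$. Put $\Lambda=\bbZ^P/X_*(T)$, let $\bar e_\mu\in\Lambda$ be the image of the $\mu$-th basis vector, and put $h=n+s$. Since $\dim V=n+\dim G$,
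\begin{equation}\label{E:rank}
\operatorname{rank}\Lambda+\sum_{\mu\in P}(\dim V_\mu-1)=\dim V-\dim T\le h.
\end{equation}

\subsubsection*{Step 1: the orbits of weights}
Call $\mu$ \emph{simple} if $\dim V_\mu=1$. By \eqref{E:rank}, the other weight spaces have total dimension at most $2h$.

Distinct simple weights $\mu,\mu'$ have distinct images in $\Lambda$. Otherwise $T$ would contain a one-parameter subgroup acting with weights $1$ and $-1$ on $V_\mu$ and $V_{\mu'}$, and trivially elsewhere. Then no vector whose $V_{\mu'}$-component vanishes could have both closed orbit and trivial stabilizer. This contradicts smallness.

The group $G$ permutes $P$, and acts on $\Lambda$ through a finite group. By Minkowski's theorem, the order of this finite group is at most a constant $L=L(h)$. So every $G$-orbit of simple weights has at most $L$ elements.

\subsubsection*{Step 2: moving the minimizing valuation}
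By Theorem \ref{teoC}, choose $\sigma\in G$ with $\age_G^+(\sigma)=\mld_0X$. Call the orbits of $\sigma$ on $P$ \emph{blocks}. For a block $B$, put $V_B=\bigoplus_{\mu\in B}V_\mu$ and $\bar e_B=\sum_{\mu\in B}\bar e_\mu$. Choose eigencoordinates for $\sigma$ on each $V_B$, with exponents $a_i\in(0,1]$. Let $\beta_B>0$ be the least of the $a_i$ on $V_B$.

The vectors $\bar e_B$ span $\Lambda_\bbQ^\sigma$, and $u=\sum\beta_B\bar e_B$ is an interior point of the cone that they generate in this space. By Steinitz's theorem, $u$ is already interior to the cone generated by at most $2h$ of them. Let $P'\subseteq P$ be the smallest $G$-stable set containing:
\begin{itemize}
\item these blocks;
\item all the weights that are not simple;
\item a set of at most $h$ weights whose images span $\Lambda_\bbQ$.
\end{itemize}
By Step 1, the subrepresentation $V'=\bigoplus_{\mu\in P'}V_\mu$ has dimension at most $N(n,s):=2h+3hL$.

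We can write $u=\sum\beta'_B\bar e_B$, with rational $\beta'_B>0$ for $B\subseteq P'$ and with $\beta'_B=0$ for the other blocks. The vector $\nu\in\bbQ^P$ that equals $\beta'_B-\beta_B$ on each block $B$ then lies in $X_*(T)_\bbQ$. Let $a'$ be obtained from $a$ by adding $\beta'_B-\beta_B$ to the exponents on $V_B$.

Both $\theta$ and the functions on $X$ are $T$-invariant, so each of their monomials has the same weight for $a$ as for $a'$. Therefore $v_{a'}$ and $v_a$ agree on $\bbC(X)$. By \eqref{E:upper} and the choice of $\sigma$, their common restriction is $\ord_E$ for a divisor $E$ computing $\mld_0X$.

\subsubsection*{Step 3: the slice}
All the $a'_i$ are nonnegative, and those on $V'$ are positive. Let $B$ be a block outside $P'$. Then $\sigma$ permutes the lines $V_\mu$, $\mu\in B$, cyclically. So its eigenvalues on $V_B$ are distinct, and each eigenvector has all its components nonzero. Exactly one coordinate on $V_B$ has $a'_i=0$; let $z_B$ be the corresponding eigenvector. The center of $v_{a'}$ on $V$ is the span $W$ of the $z_B$. Since $E$ has center $0$, we have $q(W)=\{0\}$.

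Put $z=\sum z_B\in W$. The torus $T$ acts transitively on $O=\prod_{\mu\notin P'}(V_\mu\setminus0)$, because the images of $P'$ span $\Lambda_\bbQ$. Hence $O=Gz$, and the stabilizer $G'$ of $z$ satisfies $G=G'T$. It is reductive, since $O$ is affine. The open affine set
$$U=V'\times O\cong G\times^{G'}V'$$
of $V$ inherits a small action of $G$. So the action of $G'$ on $V'$ is small, and we have a birational morphism
$$X'=V'\git G'=U\git G\longrightarrow X.$$
This morphism is crepant by \eqref{E:descent}, and it maps $0$ to $q(z)=0$. Thus $\mld_0X'\ge\mld_0X$. On the other hand, the center of $v_{a'}$ on $U$ is $W\cap U\subseteq\{0\}\times O$. So the center of $E$ on $X'$ is $0$, and $\mld_0X'\le A_{X'}(E)=\mld_0X$.

Finally, $V\cong V'\oplus\g/\g'$ as a representation of $G'$. So the character \eqref{E:chi} of $(V',G')$ is the restriction of that of $(V,G)$. The latter is trivial on $T$, and $G=G'T$. Hence the two characters have the same order, and the indices agree by Lemma \ref{L:index}.
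\end{proof}

\begin{proof}[Proof of Theorem \ref{teoA}]
Let $H$ be the stabilizer of a point in the closed orbit over $x$, and let $V$ be the normal space to the orbit there. By Luna's slice theorem \cite{Luna73}, the germ $(X,x)$ is \'etale locally isomorphic to $(V\git H,0)$. The same theorem shows that the action of $H$ on $V$ is small near $0$, and hence everywhere by homogeneity. Moreover $[H^\circ,H^\circ]\subseteq[G^\circ,G^\circ]$. The index and the minimal log discrepancy are \'etale local invariants. So by Proposition \ref{P:reduce}, it suffices to treat small representations of dimension $N\le N(n,s)$. Their quotients are log canonical by \eqref{E:lower}. Now apply Theorem \ref{teoB} to $(\bbC^N,0,\GL_N)$ for each such $N$.
\end{proof}

\section{The universal compactified Jacobian}\label{S:jac}

\begin{proof}[Proof of Corollary \ref{corD}]
Let $\Gamma'$ be obtained from $\Gamma$ by contracting the separating edges and deleting the loops. It has $b=b_1(\Gamma)-m$ as its first Betti number; let $\epsilon$ be its number of edges. By \cite[Thm.~7.1, Thm.~5.2, Lem.~4.3]{CMKV}, the completed local ring of $\bar J_{d,g}$ at $(C,I)$ is that of $V\git T$ at the origin, where
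$$V=\bbC^{2\epsilon}\oplus\bbC^{4g-3-\epsilon-b},\qquad T=\Gm^{V(\Gamma')}/\Gm.$$
The torus acts trivially on the second summand. The first summand has one coordinate for each oriented edge, on which $T$ acts by the ratio of the entries at the source and at the target.

Since $\Gamma'$ has no separating edges, its set of oriented edges remains strongly connected after any one of them is removed. So a vector with at most one vanishing coordinate has closed orbit and trivial stabilizer, and the action is small.

For a torus, every monomial of $\theta$ has exponent $(1,\dots,1)$, so $\age_T^+(\sigma)=\sum a_i$. The two orientations of an edge contribute $2$ to this sum if $\sigma$ has equal entries at its ends, and $1$ otherwise. Since $\Gamma'$ has no loops, we can choose $\sigma$ so that every edge contributes $1$. Theorem \ref{teoC} now gives
$$\mld_{(C,I)}\bar J_{d,g}=\epsilon+(4g-3-\epsilon-b)=4g-3-b.\qedhere$$
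\end{proof}

\appendix

\section{Finite subgroups of compact groups}

\begin{lem}\label{L:limit}
Let $(A_j)$ be a sequence of finite subgroups of a compact abelian Lie group $\mathsf S$. After passing to a subsequence, there is a closed subgroup $\mathsf H$ that contains every $A_j$, and such that each element of $\mathsf H$ is the limit of a sequence $\rho_j\in A_j$.
\end{lem}

\begin{proof}
The closed subgroups of $\mathsf S$ satisfy the descending chain condition. Choose $\mathsf H$ minimal among those that contain $A_j$ for infinitely many $j$, and keep only these $j$. By minimality, a nontrivial character of $\mathsf H$ is trivial on $A_j$ for only finitely many $j$. By Weyl's criterion, the uniform measures on the $A_j$ converge to the Haar measure of $\mathsf H$. So every nonempty open subset of $\mathsf H$ meets $A_j$ for all large $j$.
\end{proof}

\begin{lem}\label{L:Cartan}
Let $\wh G$ be reductive. There are an integer $M$ and finitely many compact abelian subgroups $\mathsf S_1,\dots,\mathsf S_l$ of $\wh G$ with the following property. Let $G\subseteq\wh G$ be reductive, let $\sigma\in G$ have finite order, and let $\chi$ be a character of $G$ of finite order. Then there is $\tau\in G$ of finite order such that:
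\begin{enumerate}[(i)]
\item the order of $\chi$ is at most $M$ times the order of $\chi(\tau)$;
\item $\sigma$ and $\tau$ lie in a conjugate $\mathsf S$ of some $\mathsf S_i$, and $\mathsf S=\langle\sigma\rangle\mathsf S^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
We first find a finite subgroup $F\subseteq G$ that contains $\sigma$ and meets every component of $G$. By \cite[Thm.~7.5]{Ste}, $\sigma$ normalizes a maximal torus $T$ of $G$. The normalizer of $T$ meets every component of $G$. Being a finite extension of $T$, it equals $F_0T$ for some finite subgroup $F_0$. Write $\sigma=ft$ with $f\in F_0$ and $t\in T$. The torus $T$ is generated by $T^f$ and the commutators $[f,T]$. So after conjugating $F_0$ by an element of $T$, we may assume that $t\in T^f$. Then $t$ has finite order $e$, and we can take $F=F_0\cdot T[e]$.

By Jordan's theorem, $F$ has a normal abelian subgroup $A$ whose index $i$ is bounded in terms of $\wh G$. Choose $\tau_0\in F$ such that $\chi(\tau_0)$ generates $\chi(G)$. The element
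$$\tau_1=\prod_{f\in F/A}f\tau_0^{\,i}f^{-1}$$
is central in $F$, and $\chi(\tau_1)=\chi(\tau_0)^{i^2}$.

Conjugate $F$ into a fixed maximal compact subgroup $\mathsf K$ of $\wh G$. The centralizers of the elements of $\mathsf K$ form a semialgebraic family. So the number $c$ of components of $C_{\mathsf K}(\sigma)$ is bounded in terms of $\mathsf K$. Thus $\tau=\tau_1^c$ satisfies (i), and it lies in a maximal torus $\mathsf T$ of $C_{\mathsf K}(\sigma)$. The group $\mathsf S=\langle\sigma\rangle\mathsf T$ is a Cartan subgroup of $\mathsf K$ in the sense of \cite[Ch.~IV, \S4]{BtD}, and such subgroups fall into finitely many conjugacy classes (\emph{loc.~cit.}). This gives (ii).
\end{proof}

\end{document}
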